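\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PD}{{\rm PD}}
\newcommand{\mlt}{{\rm mlt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

\title{Maximum likelihood thresholds for matrix normal models via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Derksen and Makam that determines, for real and complex matrix normal models, the sample sizes for which the likelihood is bounded, for which a maximum likelihood estimate exists, and for which it is unique. The earlier proofs rest on the structure theory of quiver representations, or on castling transforms and a classification of generic stabilizers. Ours uses linear algebra, compactness and a count of parameters, and it treats the two fields together.
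\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A basic question about a statistical model is how many samples it takes for maximum likelihood estimation to be well posed. With too few samples the likelihood can be unbounded, or it can be bounded without a maximizer, or it can have many maximizers. For a matrix normal model, the samples are $p\times q$ matrices whose covariance is a Kronecker product, and the answer depends on the arithmetic of $p$ and $q$.

Soloveychik and Trushin \cite{ST} showed that the real model almost surely has a unique maximum likelihood estimate (MLE) once the number $m$ of samples exceeds $p/q+q/p$. Drton, Kuriki and Hoff \cite{DKH} settled further cases, among them $q\le p\le 2q$. Am\'endola, Kohn, Reichenbach and Seigal \cite{AKRS} translated the problem into invariant theory, and Derksen and Makam \cite{DM} then solved it completely.

We know of two earlier proofs of the complete result, and both start from the translation in \cite{AKRS}. The original one \cite{DM} uses King's stability criterion \cite{King}, Kac's results on roots and canonical decompositions \cite{Kac}, and two theorems of Schofield \cite{Schofield}. The second, by Derksen, Makam and Walter \cite{DMW}, covers all tensor normal models. Like the related work \cite{BRVR}, it reduces dimensions by castling transforms and finishes with Popov's criterion for closed orbits and Elashvili's classification of generic stabilizers. Both proofs work over $\C$ first and use the theory of real algebraic groups to pass to $\R$.

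\subsubsection*{\bf Summary of the proof}
We prove the full theorem without any of these tools. There are three steps.
\begin{itemize}
\item If the likelihood is bounded for some data, then the likelihood equations have a solution for some (possibly different) data. A smallest solution with the given ratio $p/q$ has only scalar endomorphisms. Counting linear equations then gives $p^2+q^2-mpq\le\gcd(p,q)^2$.
\item Data that have no large common block of zeros, in any bases, have a unique MLE. One identity, \eqref{eq:key} below, shows that almost all data are of this kind in every case where uniqueness is claimed.
\item In the remaining cases almost all data split into smaller pieces, by Cramer's rule or by diagonalizing one matrix.
\end{itemize}

Apart from linear algebra and calculus, we use only that two kinds of sets have Lebesgue measure zero: the zero set of a non-zero polynomial, and the image of a polynomial map from a vector space of smaller dimension. No proof below depends on a cited result.

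Most of the ingredients are elementary versions of known ideas, and we credit them where they appear. The closest earlier arguments are those of \cite{ST} and \cite[Section~3]{DKH}, which derive uniqueness from a rank condition, and an estimate of Reineke \cite{Reineke} for Kronecker quivers with $p^2+q^2-mpq\le 0$. Our main observation is that the parameter count also settles the case $p^2+q^2-mpq=1$, by integrality. Together with the first step, this removes the need for root systems, reflections and castling.

\subsection{Gaussian models}
Throughout, $K=\R$ or $\C$, and matrices have entries in $K$ unless we say otherwise. We write $\dag$ for the conjugate transpose and $\PD_n$ for the set of positive definite $n\times n$ matrices. Unitary means orthogonal when $K=\R$. A set $\mathcal M\subseteq\PD_n$ of concentration matrices specifies a model of centered Gaussian distributions. Up to normalization, the log-likelihood of samples $Y=(Y_1,\dots,Y_m)\in (K^n)^m$ is
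$$
l_Y(\Psi)=\frac m2\log\det\Psi-\frac12\sum_{i=1}^m Y_i^\dag\Psi Y_i,\qquad \Psi\in\mathcal M.
$$
An MLE is a maximizer of $l_Y$ on $\mathcal M$. Bounded always means bounded from above, and almost surely means for all $Y$ outside a set of Lebesgue measure zero. The thresholds $\mlt_b$, $\mlt_e$ and $\mlt_u$ are the least sample sizes from which on, almost surely, $l_Y$ is bounded, an MLE exists, and exactly one MLE exists, respectively.

\subsection{Matrix normal models and the main theorem}
The matrix normal model is
$$
\mathcal M_K(p,q)=\{\Psi_1\otimes\Psi_2\ |\ \Psi_1\in\PD_p,\ \Psi_2\in\PD_q\}\subseteq \PD_{pq}.
$$
We identify $K^{pq}$ with the space $\Mat_{p,q}$ of $p\times q$ matrices, read row by row. For positive integers $m,p,q$, we fix the notation
$$
d=\gcd(p,q),\qquad (p',q')=(p/d,\,q/d),\qquad \Delta=p^2+q^2-mpq.
$$
Note that $\Delta$ is a multiple of $d^2$.

\begin{theorem}[Derksen--Makam {\cite[Theorem~1.2]{DM}}]\label{thm:main}
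Let $K=\R$ or $\C$, and consider $m$ samples $Y\in\Mat_{p,q}^m$ for the model $\mathcal M_K(p,q)$.
\begin{enumerate}
\item For $\Delta<0$, there is almost surely exactly one MLE.
\item For $\Delta\in\{0,d^2\}$, there is almost surely an MLE. It is almost surely unique precisely when $d=1$.
\item For any other value of $\Delta$, the function $l_Y$ is unbounded for every $Y$, so there is never an MLE.
\end{enumerate}
\end{theorem}

The thresholds can be read off from this. The next statement is a condensed form of \cite[Theorem~1.3]{DM}. Its first equality was conjectured by Drton, Kuriki and Hoff.

\begin{corollary}\label{cor:thresholds}
Let $r=(p^2+q^2-d^2)/(pq)$. For the model $\mathcal M_K(p,q)$, we have
$$
\mlt_b=\mlt_e=\lceil r\rceil,\qquad
\mlt_u=\begin{cases}\lceil r\rceil&\text{if } d=1,\\ \lfloor p/q+q/p\rfloor+1&\text{if } d>1.\end{cases}
$$
\end{corollary}

\subsection{Organization}
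Section~\ref{sec:balanced} relates MLEs to balanced tuples of matrices. Section~\ref{sec:stable} gives the criterion for uniqueness and the parameter count. We combine them in Section~\ref{sec:mnm} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:thresholds}.

\section{Balanced tuples}\label{sec:balanced}
A \emph{tuple of size $(p,q)$} is an element $Y=(Y_1,\dots,Y_m)$ of $\Mat_{p,q}^m$. We put $\|Y\|^2=\sum_i\Tr(Y_i^\dag Y_i)$ and $gYh=(gY_1h,\dots,gY_mh)$. If $g$ and $h$ are invertible, we call $Y$ and $gYh$ \emph{equivalent}. The direct sum $Y\oplus Z$ is the tuple of block diagonal matrices $\diag(Y_i,Z_i)$.

\subsection{MLEs and norm minimization}
This subsection is standard. The reduction to a norm is as in \cite{AKRS}, the convexity is that of \cite{KN,Wiesel}, and Lemma~\ref{lem:balanced} is an easy part of the Kempf--Ness theorem \cite{KN}. We include the short proofs.

Let $\mathcal P=\{(A,B)\in\PD_p\times\PD_q\ |\ \det A=\det B=1\}$, and define $F_Y:\mathcal P\to\R$ by
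$$
F_Y(A,B)=\sum_i\Tr(Y_i^\dag AY_iB)=\|A^{1/2}YB^{1/2}\|^2.
$$

\begin{lemma}\label{lem:norm}
The function $l_Y$ is bounded if and only if $\inf F_Y>0$. For $Y\neq0$, the MLEs are in bijection with the minimizers of $F_Y$.
\end{lemma}

\begin{proof}
Each $\Psi\in\mathcal M_K(p,q)$ is uniquely of the form $\lambda A\otimes B^\top$ with $\lambda>0$ and $(A,B)\in\mathcal P$, and
$$
2l_Y(\Psi)=mpq\log\lambda-\lambda F_Y(A,B).
$$
This is unbounded if $Y=0$. Otherwise $F_Y(A,B)>0$, the maximum over $\lambda$ is attained only at $\lambda=mpq/F_Y(A,B)$, and its value is a constant minus $mpq\log F_Y(A,B)$.
\end{proof}

Every tuple equivalent to $Y$ can be written as $c\,gYh$ with $c>0$ and $|\det g|=|\det h|=1$, and
\begin{equation}\label{eq:equiv}
F_{c\,gYh}(A,B)=c^2F_Y(g^\dag Ag,\,hBh^\dag).
\end{equation}
The substitution on the right is a bijection of $\mathcal P$, so equivalent tuples have the same number of MLEs. Moreover, if $(A,B)$ is a minimizer for $Y$, then $(I,I)$ is a minimizer for $A^{1/2}YB^{1/2}$.

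Given $(A,B)\in\mathcal P$, write $A=u\diag(\alpha_1,\dots,\alpha_p)u^\dag$ and $B=v\diag(\beta_1,\dots,\beta_q)v^\dag$, with $u,v$ unitary and the eigenvalues in decreasing order. For $t\in\R$, we have $(A^t,B^t)\in\mathcal P$ and
\begin{equation}\label{eq:eigen}
F_Y(A^t,B^t)=\sum_{j,k}w_{jk}(u,v)\,(\alpha_j\beta_k)^t,\qquad\text{where } w_{jk}(u,v)=\sum_i|(u^\dag Y_iv)_{jk}|^2.
\end{equation}
As a function of $t$, this is either strictly convex or constant.

\begin{definition}
A tuple $Y$ of size $(p,q)$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\sum_iY_iY_i^\dag=I\qquad\text{and}\qquad\sum_iY_i^\dag Y_i=\frac pq\,I.
\end{equation}
\end{definition}

The constants in \eqref{eq:balanced} depend only on the ratio $p/q$. Also, a real balanced tuple is balanced as a complex tuple.

\begin{lemma}\label{lem:balanced}
For $Y\ne0$, the pair $(I,I)$ minimizes $F_Y$ if and only if a positive multiple of $Y$ is balanced. Hence a tuple has an MLE if and only if it is equivalent to a balanced tuple.
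\end{lemma}

\begin{proof}
By convexity, $(I,I)$ is a minimizer if and only if the derivative of \eqref{eq:eigen} at $t=0$ vanishes for all $(A,B)\in\mathcal P$. This derivative is
$$
\Tr\Big(\log A\cdot\sum_iY_iY_i^\dag\Big)+\Tr\Big(\log B\cdot\sum_iY_i^\dag Y_i\Big).
$$
Here $\log A$ and $\log B$ are arbitrary self-adjoint matrices of trace zero, so the condition is that both sums are scalar matrices. Both have trace $\|Y\|^2$, so this says that $\sqrt p\,Y/\|Y\|$ is balanced. The last assertion follows from Lemma~\ref{lem:norm} and \eqref{eq:equiv}.
\end{proof}

\subsection{Direct sums and endomorphisms}
As in \cite{DM}, non-uniqueness comes from rescaling the summands of a direct sum.

\begin{lemma}\label{lem:sum}
Suppose $Y\in\Mat_{p,q}^m$ is equivalent to a direct sum of $n$ balanced tuples whose sizes are proportional to $(p,q)$. Then $Y$ has an MLE. If $n\ge2$, it has infinitely many.
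\end{lemma}

\begin{proof}
We may assume that $Y$ equals the direct sum. Then $Y$ is balanced, so $(I,I)$ minimizes $F_Y$. Let $n\geq 2$, and let the first summand have size $(\theta p,\theta q)$, so that $0<\theta<1$. For any $x,y>0$ with $x^\theta y^{1-\theta}=1$, put
$$
A=\diag(xI_{\theta p},\,yI_{(1-\theta)p}),\qquad B=\diag(x^{-1}I_{\theta q},\,y^{-1}I_{(1-\theta)q}).
$$
Then $(A,B)\in\mathcal P$ and $A^{1/2}YB^{1/2}=Y$, so $(A,B)$ is a minimizer too.
\end{proof}

For a tuple $Z$, let $\End(Z)$ be the vector space of pairs $(X,W)$ of complex square matrices with $XZ=ZW$. The next lemma is a version of Schur's lemma. Statements of this kind are known for stable and for orthoscalar quiver representations, see \cite{King,KNR}.

\begin{lemma}\label{lem:schur}
Let $Z$ be a complex balanced tuple of size $(np',nq')$, where $n\geq1$ is as small as possible. Then $\End(Z)=\C\cdot(I,I)$.
\end{lemma}

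\begin{proof}
By \eqref{eq:balanced}, for all square matrices $X$ and $W$ of the appropriate sizes,
$$
\|XZ-ZW\|^2=\Tr(X^\dag X)+\frac pq\Tr(W^\dag W)-2\operatorname{Re}\sum_i\Tr(XZ_iW^\dag Z_i^\dag).
$$
Replacing $(X,W)$ by $(X^\dag,W^\dag)$ conjugates each trace, so it does not change the right side. Thus $\End(Z)$ is closed under adjoints, and is therefore spanned by its self-adjoint pairs.

Let $(X,W)$ be such a pair, let $\lambda$ be an eigenvalue of $W$, and put $U=\ker(W-\lambda I)\neq 0$ and $V=\ker(X-\lambda I)$. From $XZ_i=Z_iW$ and $Z_i^\dag X=WZ_i^\dag$ we get $Z_iU\subseteq V$ and $Z_i^\dag V\subseteq U$. So the restrictions $Z_i:U\to V$ again satisfy \eqref{eq:balanced}, and taking traces gives $\dim V=\frac pq\dim U$. In orthonormal bases, the restrictions therefore form a balanced tuple whose size is a multiple of $(p',q')$. By minimality, $U$ and $V$ are the whole spaces, that is, $(X,W)=\lambda(I,I)$.
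\end{proof}

We combine this with the count that underlies the Tits form of a quiver, see \cite{Kac,DW}.

\begin{corollary}\label{cor:count}
If there is a real or complex balanced tuple of size $(p,q)$, then $\Delta\le d^2$.
\end{corollary}

\begin{proof}
The hypothesis ensures that a tuple $Z$ as in Lemma~\ref{lem:schur} exists. The condition $XZ=ZW$ consists of $mn^2p'q'$ linear equations in $n^2(p'^2+q'^2)$ unknowns. Hence $1=\dim\End(Z)\ge n^2\Delta/d^2$.
\end{proof}

\begin{example}
Take $m=2$ and $(p,q)=(7,4)$, a case discussed in \cite{DKH,DM}. The condition $XZ=ZW$ consists of $56$ equations in $65$ unknowns, so $\dim\End(Z)\geq 9$ for every $Z$. Since $7$ and $4$ are coprime, Lemma~\ref{lem:schur} shows that no $Z$ is balanced. So two $7\times4$ samples never have an MLE.
\end{example}

\section{Stable tuples}\label{sec:stable}
We now turn to a condition that guarantees a unique MLE.

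\begin{definition}
A pair of integers $(a,b)$ with $1\le a\le p$ and $1\le b\le q$ is \emph{large} if $aq+bp\ge pq$. A tuple $Y$ of size $(p,q)$ \emph{has an $a\times b$ zero block} if $LYR=0$ for some $L\in\Mat_{a,p}$ of rank $a$ and some $R\in\Mat_{q,b}$ of rank $b$. We call $Y$ \emph{stable} if it has no $a\times b$ zero block with $(a,b)$ large.
\end{definition}

Stable tuples are non-zero, and stability is preserved by equivalence. For $K=\C$, this is King's notion of stability \cite{King} for the Kronecker quiver. For $K=\R$, we test only real $L$ and $R$, so the notion is weaker than the one in \cite{AKRS,DM}.

\subsection{Stability and uniqueness}
The following criterion is known, see \cite{ST} and \cite[Section~3]{DKH} for $K=\R$, and \cite{King,AKRS} for $K=\C$. We obtain it by multiplying $pq-1$ inequalities.

\begin{proposition}\label{prop:unique}
A stable tuple $Y$ has exactly one MLE.
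\end{proposition}

\begin{proof}
Let $(a,b)$ be large. The sum $\sum_{j\le a,\,k\le b}w_{jk}(u,v)$ equals $\|LYR\|^2$, where $L$ consists of the first $a$ rows of $u^\dag$ and $R$ of the first $b$ columns of $v$. So it is positive. By compactness of the unitary groups, it is at least some $c>0$ that is independent of $u,v,a,b$. Since the eigenvalues are in decreasing order, \eqref{eq:eigen} with $t=1$ gives
$$
F_Y(A,B)\ge c\,\alpha_a\beta_b\qquad\text{for all $(A,B)\in\mathcal P$ and all large $(a,b)$.}
$$
We multiply these inequalities over the large pairs
$$
(a,b)=\big(\lceil s/q\rceil,\ \lceil (pq-s)/p\rceil\big),\qquad s=1,\dots,pq-1.
$$
In this list, each value of $a$ occurs $q$ times, except that $a=p$ occurs $q-1$ times. Each value of $b$ occurs $p$ times, except that $b=q$ occurs $p-1$ times. Therefore
$$
\left(\frac{F_Y(A,B)}{c}\right)^{pq-1}\ \ge\ \frac{(\det A)^q(\det B)^p}{\alpha_p\beta_q}\ =\ \frac1{\alpha_p\beta_q}.
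$$
The least eigenvalues $\alpha_p$ and $\beta_q$ are at most $1$, so on a sublevel set of $F_Y$ both are bounded away from $0$. As the determinants are $1$, all eigenvalues are then bounded above as well. Hence the sublevel sets of $F_Y$ are compact, and a minimizer exists.

After passing to an equivalent tuple, we may assume that $(I,I)$ is a minimizer. Let $(A,B)$ be any minimizer. The function \eqref{eq:eigen} is minimal at both $t=0$ and $t=1$, so it is constant. Thus $(A^t,B^t)$ stays in a compact set for all $t\in\R$, which forces $A=I$ and $B=I$. Now apply Lemma~\ref{lem:norm}.
\end{proof}

\subsection{Generic stability}
The next proof begins with the usual dimension count for subrepresentations of a general quiver representation \cite{Schofield}, written in coordinates. For $\Delta\le0$, an estimate close to the one that follows it appears in \cite[Section~3]{Reineke}.

\begin{proposition}\label{prop:generic}
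Suppose that $\Delta<0$, or that $\Delta\le1$ and $d=1$. Then almost every tuple of size $(p,q)$ is stable.
\end{proposition}

\begin{proof}
Fix a large pair $(a,b)$. It suffices to show that the tuples with an $a\times b$ zero block form a null set. Suppose $LYR=0$ as in the definition. Up to a permutation of the rows and of the columns of $Y$, for which there are finitely many choices, row reduction of $L$ and column reduction of $R$ let us assume $L=\begin{pmatrix}I_a&S\end{pmatrix}$ and $R=\left(\begin{smallmatrix}I_b\\T\end{smallmatrix}\right)$. In the corresponding block form, $LY_iR=0$ reads
$$
Y_i^{11}=-Y_i^{12}T-SY_i^{21}-SY_i^{22}T.
$$
So $Y$ is a polynomial function of $S$, $T$ and the blocks $Y_i^{12},Y_i^{21},Y_i^{22}$. These have $mpq+e$ entries in total, where
$$
e=a(p-a)+b(q-b)-mab.
$$
It remains to show that $e<0$. Put $\delta=aq+bp-pq\ge0$. Expanding both sides verifies the identity
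\begin{equation}\label{eq:key}
pq\,e=ab\,\Delta-\delta\,(ap+bq).
\end{equation}
If $\Delta<0$, the right side is negative. Suppose instead that $\Delta\le1$ and $d=1$. If $\delta=0$, then $aq=p(q-b)$, so $p$ divides $a$. This gives $a=p$ and $b=0$, which is excluded. Hence $\delta\ge1$, and
$$
\delta(ap+bq)\ge a^2+b^2>ab\ge ab\,\Delta.
$$
So the right side of \eqref{eq:key} is negative in this case as well.
\end{proof}

\section{Matrix normal models}\label{sec:mnm}
Two more statements are needed. The first uses the familiar device of a shortest vector in an orbit closure \cite{KN}.

\begin{proposition}\label{prop:bounded}
If $l_Y$ is bounded for some $Y\in\Mat_{p,q}^m$, then $\Delta\le d^2$.
\end{proposition}

\begin{proof}
Let $Z$ be a point of least norm in the closure of $\{gYh\ |\ \det g=\det h=1\}$. By Lemma~\ref{lem:norm},
$$
\|gYh\|^2=F_Y(g^\dag g,hh^\dag)\ge\inf F_Y>0,
$$
so $Z\ne0$. The closure contains $A^{1/2}ZB^{1/2}$ for every $(A,B)\in\mathcal P$, so $(I,I)$ minimizes $F_Z$. By Lemma~\ref{lem:balanced}, a multiple of $Z$ is balanced, and Corollary~\ref{cor:count} applies.
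\end{proof}

The second is an instance of the principle that a representation without self-extensions has a dense orbit, see \cite{DW}. Cramer's rule proves it over both fields at once.

\begin{proposition}\label{prop:split}
If $\Delta=d^2$, then there is a balanced tuple $Z$ of size $(p',q')$ such that almost every $Y\in\Mat_{p,q}^m$ is equivalent to $Z^{\oplus d}$.
\end{proposition}

\begin{proof}
We have $p'^2+q'^2-mp'q'=1$. By Propositions~\ref{prop:generic} and~\ref{prop:unique}, some tuple of size $(p',q')$ has an MLE. So Lemma~\ref{lem:balanced} gives a balanced tuple $Z$ of this size over $K$. By Lemma~\ref{lem:schur} with $n=1$, we have $\End(Z)=\C\cdot(I,I)$.

View unknown matrices $X\in\Mat_{p,p}$ and $W\in\Mat_{q,q}$ as $d\times d$ arrays of blocks $X_{jk}\in\Mat_{p',p'}$ and $W_{jk}\in\Mat_{q',q'}$. Given $Y$, consider the linear system
$$
XZ^{\oplus d}=YW,\qquad \big(\Tr X_{jk}\big)_{1\le j,k\le d}=p'I_d.
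$$
It has $mpq+d^2$ equations and $p^2+q^2$ unknowns, so it is square because $\Delta=d^2$. Its determinant $D(Y)$ is a polynomial in $Y$. For $Y=Z^{\oplus d}$, the first condition says that each $(X_{jk},W_{jk})$ lies in $\End(Z)$, and the second then leaves $(X,W)=(I,I)$ as the only solution. Hence $D(Z^{\oplus d})\ne0$.

By Cramer's rule, the solution $(X,W)$ is a rational function of $Y$ on the set where $D(Y)\neq 0$. The rational function $\det X\cdot\det W$ takes the value $1$ at $Z^{\oplus d}$, so it is defined and non-zero for almost every $Y$. For these $Y$ we have $Y=XZ^{\oplus d}W^{-1}$.
\end{proof}

\subsection{Maximum likelihood thresholds over $\R$ and $\C$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:generic} and~\ref{prop:unique} give part (1), and also part (2) when $d=1$. In part (3) we have $\Delta>d^2$, because $d^2$ divides $\Delta$, so this part follows from Proposition~\ref{prop:bounded}. If $\Delta=d^2$ and $d\ge2$, then Proposition~\ref{prop:split} and Lemma~\ref{lem:sum} show that there are almost surely infinitely many MLEs.

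This leaves $\Delta=0$ and $d\ge2$. As $p'$ and $q'$ are coprime, $p'^2+q'^2=mp'q'$ forces $p'=q'=1$ and $m=2$. Almost surely, $Y_1$ is invertible and $M=Y_1^{-1}Y_2$ has $d$ distinct complex eigenvalues. Then $M$ is similar over $K$ to a block diagonal matrix in which each block $N$ is either $1\times1$ or, for a pair of non-real eigenvalues when $K=\R$, of the form $\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$. In both cases $NN^\dag=N^\dag N=\rho I$ for some $\rho\ge0$, so $(1+\rho)^{-1/2}(I,N)$ is balanced. Now $Y$ is equivalent to $(I,M)$, and hence to the direct sum of these balanced tuples. By Lemma~\ref{lem:sum}, an MLE exists, and it is not unique if $M$ has $d$ distinct eigenvalues in $K$. This last condition holds on a non-empty open set of tuples $Y$, so the MLE is not almost surely unique.
\end{proof}

\begin{remark}
In the last paragraph, there are at least two blocks unless $K=\R$ and $d=2$. So in part (2) with $d\ge2$, the MLE is in fact almost surely non-unique, except when $K=\R$ and $m=p=q=2$. In that case both uniqueness and non-uniqueness have positive probability, see \cite[Section~4.3]{ST}.
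\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
By Theorem~\ref{thm:main}, almost sure boundedness and almost sure existence are each equivalent to $\Delta\le d^2$, that is, to $m\ge r$. If $d=1$, so is almost sure uniqueness. If $d>1$, almost sure uniqueness is equivalent to $\Delta<0$, that is, to $m>p/q+q/p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRS} C.~Am\'endola, K.~Kohn, P.~Reichenbach and A.~Seigal, {\it Invariant theory and scaling algorithms for maximum likelihood estimation}, SIAM J. Appl. Algebra Geom.~{\bf 5} (2021), no.~2, 304--337.

\bibitem{BRVR} J.~Bryan, Z.~Reichstein and M.~Van Raamsdonk, {\it Existence of locally maximally entangled quantum states via geometric invariant theory}, Ann. Henri Poincar\'e~{\bf 19} (2018), 2491--2511.

\bibitem{DM} H.~Derksen and V.~Makam, {\it Maximum likelihood estimation for matrix normal models via quiver representations}, SIAM J. Appl. Algebra Geom.~{\bf 5} (2021), no.~2, 338--365.

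\bibitem{DMW} H.~Derksen, V.~Makam and M.~Walter, {\it Maximum likelihood estimation for tensor normal models via castling transforms}, Forum Math. Sigma~{\bf 10} (2022), e50.

\bibitem{DW} H.~Derksen and J.~Weyman, {\it An introduction to quiver representations}, Graduate Studies in Mathematics~{\bf 184}, American Mathematical Society, Providence, RI, 2017.

\bibitem{DKH} M.~Drton, S.~Kuriki and P.~Hoff, {\it Existence and uniqueness of the Kronecker covariance MLE}, Ann. Statist.~{\bf 49} (2021), no.~5, 2721--2754.

\bibitem{Kac} V.~Kac, {\it Infinite root systems, representations of graphs and invariant theory}, Invent. Math.~{\bf 56} (1980), no.~1, 57--92.

\bibitem{KN} G.~Kempf and L.~Ness, {\it The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math.~{\bf 732}, Springer, Berlin, 1979, 233--243.

\bibitem{King} A.~D.~King, {\it Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser.~(2)~{\bf 45} (1994), no.~180, 515--530.

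\bibitem{KNR} S.~A.~Kruglyak, L.~A.~Nazarova and A.~V.~Roiter, {\it On the indecomposability in the category of representations of a quiver and in its subcategory of orthoscalar representations}, {\tt arXiv:math/0611385}, 2006.

\bibitem{Reineke} M.~Reineke, {\it Dimension expanders via quiver representations}, {\tt arXiv:2202.07334}, 2022.

\bibitem{Schofield} A.~Schofield, {\it General representations of quivers}, Proc. London Math. Soc.~(3)~{\bf 65} (1992), no.~1, 46--64.

\bibitem{ST} I.~Soloveychik and D.~Trushin, {\it Gaussian and robust Kronecker product covariance estimation: existence and uniqueness}, J. Multivariate Anal.~{\bf 149} (2016), 92--113.

\bibitem{Wiesel} A.~Wiesel, {\it Geodesic convexity and covariance estimation}, IEEE Trans. Signal Process.~{\bf 60} (2012), no.~12, 6182--6189.

\end{thebibliography}
\end{document}
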